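\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
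\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\zero}{div}

\begin{document}

\title[Tropicalizations at peaks of adjoint sections]{Effective faithful tropicalizations at the peaks of adjoint sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ over $k(\!(\varpi)\!)$, where $k$ is algebraically closed of characteristic zero, and let $L$ be an ample line bundle. We call a divisorial point of $X^{\an}$ a peak point if a section of $K_X+L$ attains its maximal norm there, for some semipositive model metric on $L$. We show that one linear system, whose degree is an explicit function of $d$, faithfully tropicalizes every skeleton made of peak points. No assumption is made on the Kodaira dimension, the volume, or the denominators of the metrics. For simplices of dimension $d$ we prove a converse, which determines the least degree of a faithful tropicalization up to a factor depending only on $d$. As an application, we give an explicit birationality bound, singly exponential in $d$, for all irreducible log canonical degenerations of polarized manifolds.
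\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d\geq 1$ over a non-Archimedean field $K$. The Berkovich space $X^{\an}$ contains many skeleta, which are polyhedral complexes with integral structures. Sections $u_0,\dots,u_N$ of a line bundle without common zeros define a map
\begin{equation}\label{eq:phi}
\varphi\colon X^{\an}\to\TT\PP^N,\qquad p\mapsto(-\log|u_0(p)|:\cdots:-\log|u_N(p)|).
\end{equation}
It is a \emph{faithful tropicalization} of a skeleton if it is injective there and preserves the integral structures. The non-Archimedean counterpart of the effective embedding problem asks how positive the line bundle must be for such sections to exist.

For curves, Kawaguchi and Yamaki \cite{KY2} proved that a degree depending only on the genus suffices for all skeleta. In higher dimension, they treated in \cite{KY1} the skeleton $S(\Xs)$ of a regular strictly semistable model $\Xs$ to which the polarization $L$ extends as an ample line bundle. To meet this hypothesis one must in general replace $L$ by a multiple over which there is no control. Some hypothesis is needed, however, because the theorem for curves is false when $d\geq 2$ (Example~\ref{eg:blowup}). We are thus led to ask which skeleta are visible in bounded degree. In this paper, we answer this question in terms of the maximum points of adjoint sections.

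From now on, $K=k(\!(\varpi)\!)$ with $k$ algebraically closed of characteristic zero, $X$ is geometrically connected, and line bundles are written additively. A nef $\QQ$-line bundle extending $L$ to some model defines a semipositive metric on $L$. Together with the canonical metric on $K_X$, it gives each nonzero $s\in H^0(X,K_X+L)$ a pointwise norm. A divisorial point of $X^{\an}$ is an \emph{$L$-peak point} if, after a finite extension of $K$, one of these norms attains its maximum there (Definition~\ref{def:peak}). Both the metric and the section may depend on the point. Let
\[
S_L(\Xs)\subset S(\Xs)
\]
be the union of the closed simplices all of whose rational points are $L$-peak points. We put
\[
\psi(d):=(d+1)(d+4)\binom{4d-1}{d}=O(10^d).
\]

Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $L$ be an ample line bundle on $X$. Let $M$ be an ample basepoint free line bundle such that $M-(K_X+L)$ is nef. Then, for every $m\geq\psi(d)$ and every regular strictly semistable model $\Xs$ of $X$, there are sections of $mM$ that give a faithful tropicalization of $S_L(\Xs)$.
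\end{Theorem}

As in \cite{KY1}, let $\phi(d)$ be the least integer such that $K_Y+jN$ is basepoint free whenever $j\geq\phi(d)$ and $N$ is ample on a smooth projective variety $Y$ of dimension at most $d$ in characteristic zero. One can always take $M=K_X+(\phi(d)+1)L$. Angehrn and Siu \cite{AS} gave a quadratic bound for $\phi(d)$, Han \cite{Han} proved $\phi(d)\leq 2d$, and Fujita's conjectured value $d+1$ is obtained in the preprint \cite{OAI}. Our proofs do not depend on the value of $\phi(d)$.

On simplices of maximal dimension, the peak condition is also necessary.

\begin{Theorem}\label{thm:converse}
Let $M$ be ample and basepoint free. If sections of $mM$ give a map \eqref{eq:phi} that is injective on a $d$-dimensional simplex of $S(\Xs)$, then this simplex is contained in $S_{(dm+1)M}(\Xs)$.
\end{Theorem}

Suppose, for example, that all maximal simplices of $S(\Xs)$ have dimension $d$ and that $M-K_X$ is nef. Let $c$ be the least positive integer with $S_{cM}(\Xs)=S(\Xs)$, and let $\mu$ be the least positive integer such that $|\mu M|$ faithfully tropicalizes $S(\Xs)$. The two theorems give
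\[
(c-1)/d\;\leq\;\mu\;\leq\;(c+1)\,\psi(d).
\]

Behind Theorem~\ref{thm:main} is the fact that the sections of $mM$ generate the residue field of every peak point (Theorem~\ref{thm:reduction}). This has a consequence in birational geometry.

\begin{Corollary}\label{cor:degeneration}
Let $\Xs$ be a normal projective model of $X$ whose special fiber $X_0$ is reduced and irreducible. Assume that $K_{\Xs}$ is $\QQ$-Cartier and that $(\Xs,X_0)$ is log canonical. Let $\Ls$ be an ample $\QQ$-Cartier Weil divisor on $\Xs$. Then, for every $m\geq\psi(d)$, the global sections of $m(K_{\Xs}+(\phi(d)+1)\Ls)$ map $X_0$ birationally onto its image.

In particular, if $-K_{\Xs}$ is ample, then $|-m\phi(d)K_{X_0}|$ is birational for every $m\geq\psi(d)$.
\end{Corollary}

The bound is independent of the volume, the Cartier index and the discrepancies of $X_0$. Birkar's birationality theorems for Fano varieties and for ample Weil divisors \cite{Bi1,Bi2} need no smoothing, but they assume $\epsilon$-log canonical singularities, and their bounds depend on $\epsilon$. With neither assumption there is no bound: for odd $n$, the anticanonical volume of $\PP(n,n+1,n+2)$ tends to $0$.

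Peak points also include the skeleta that Kontsevich--Soibelman \cite{KS} and Musta\c{t}\u{a}--Nicaise \cite{MN} attach to differential forms.

\begin{Corollary}\label{cor:KS}
Assume that $X$ has a regular strictly semistable model, and let $m\geq\psi(d)$.
\begin{enumerate}
\item Let $L$ and $M$ be as in Theorem~\ref{thm:main}, with $L$ basepoint free. Then $|mM|$ faithfully tropicalizes the union of the Kontsevich--Soibelman skeleta of all nonzero $\theta\in H^0(X,K_X)$.
\item If $K_X$ is torsion, then $|mM|$ faithfully tropicalizes the essential skeleton of $X$ for every ample basepoint free $M$.
\end{enumerate}
\end{Corollary}

The existence of faithful tropicalizations, with no bound on the degree, is due to Baker--Payne--Rabinoff \cite{BPR} for curves and to Gubler--Rabinoff--Werner \cite{GRW} in general. The closest effective results are those of Kawaguchi and Yamaki: \cite{KY2} for curves, \cite{KY1} for ample models, and \cite{KY3} for abelian varieties, where the multiple is $\max\{3,2(d-1)!\}$. Over our base field, the skeleta in all three cases consist of peak points (Examples~\ref{eg:KY} and~\ref{eg:curve}, and Corollary~\ref{cor:KS}). The constants of \cite{KY1,KY2} are much smaller than ours in their settings. For Calabi--Yau varieties, Blum and Liu \cite{BL} constructed bases of sections that are orthogonal at all points of the essential skeleton.

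We do not reach a bound of Fujita type. We do not know whether $\psi(d)$ can be replaced by a polynomial, or $mM$ by $K_X+mL$. Nor do we claim that the skeleta of arbitrary pluricanonical forms consist of peak points in bounded degree.

We describe the proof and the plan of the paper. Section~\ref{sec:prelim} fixes the definitions. The obstacle to the method of \cite{KY1} is that a $\QQ$-line bundle may have arbitrarily small positive degrees on the special fiber, so that no freeness theorem applies there. We count sections instead. Suppose that the reductions of the sections of $2nM$ at a peak point map the corresponding component to a variety of dimension $a<d$. We show that $h^0(2nM)$ is then at most $2^a$ times the number of sections in degree roughly $n$. The tool is a general inequality for adjoint bundles, proved in Section~\ref{sec:vanishing}. On the smooth variety $X$, however, doubling the degree multiplies the number of sections by roughly $2^d$. In Section~\ref{sec:reduction}, this comparison bounds $n$, and the volume cancels. In Sections~\ref{sec:unimodular} and~\ref{sec:faithful}, we select finitely many sections over $K$ and prove unimodularity and injectivity.

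Lifting sections from the special fiber by vanishing is the idea of \cite{KY1}. We also use the tie-breaking of the Kawamata--Shokurov method (see \cite{Ka}), and the filtrations by order of vanishing that underlie Okounkov bodies (see \cite{LM}).

\subsection*{Notation and conventions}
We put $R=k[\![\varpi]\!]$ and $K_e=k(\!(\varpi^{1/e})\!)$. The valuation $v$ of these fields satisfies $v(\varpi)=1$. A point $x\in X^{\an}$ over the generic point of $X$ is identified with the valuation $v_x=-\log|\cdot|_x$ of $K(X)$. We write $\equiv$ for numerical equivalence and $\JJ(\Delta;\mathfrak b^c)$ for the multiplier ideal of a $\QQ$-divisor $\Delta$ and an ideal $\mathfrak b$; see \cite[Chapter~9]{La}.

\section{Preliminaries}\label{sec:prelim}

Our references for models, weights and skeleta are \cite{BFJ} and \cite{MN}.

\subsection{Models and divisorial points}
A \emph{model} of $X$ is a normal, flat, projective $R$-scheme $\Xs$ with generic fiber $X$. It is an \emph{snc model} if it is regular and its special fiber $\Xs_s=\sum b_iE_i$ has simple normal crossing support. The component $E_i$ defines the \emph{divisorial point} $[E_i]=b_i^{-1}\ord_{E_i}$, of \emph{multiplicity} $b_i$.

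The divisorial points of $X_{K_e}$ are exactly the points above the divisorial points of $X$. The points above a given one are Galois conjugate, and they have multiplicity one over $K_e$ when $e$ is sufficiently divisible.

An \emph{extension} of a line bundle $L$ is a $\QQ$-line bundle $\Ns$ on a model, with an identification $r\Ns|_X\cong rL$ for some $r\geq1$ such that $r\Ns$ is a line bundle. We identify $\Ns$ with its pullbacks to higher models. For a nonzero rational section $u$ of $L$ and a divisorial point $y$, we put
\[
v_y^{\Ns}(u):=r^{-1}v_y(u^{r}/\epsilon),
\]
where $\epsilon$ generates $r\Ns$ at the center of $y$.

Any finitely many models are dominated by an snc model. Given an ample $L$, we can moreover arrange that $L$ has an ample extension on this snc model, by \cite[Corollary~1.5]{BFJ} and resolution by vertical blow-ups. We pass to such higher models without further comment.

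\subsection{Weights and peak points}
Let $y=[E]$ be a divisorial point, and let $z_1,\dots,z_d\in K(X)$ lift a transcendence basis of $k(E)/k$. For a nonzero rational $d$-form $\theta$, put
\[
\wt_y(\theta):=v_y\bigl(\theta/(dz_1\wedge\dots\wedge dz_d)\bigr).
\]
On an snc model containing $E$, the form $dz_1\wedge\dots\wedge dz_d$ generates
\[
\omega^{\log}_{\Xs}:=\omega_{\Xs/R}+(\Xs_s)_{\mathrm{red}}-\Xs_s
\]
at the generic point of $E$. Hence $\wt_y(\theta)$ is well defined, and it is the weight of \cite[\S4]{MN} minus $1$. By \cite[\S4]{MN}, if $\theta$ generates $\omega^{\log}_{\Xs}$ at the center of $y$ on an snc model $\Xs$, then $\wt_y(\theta)\geq0$, with equality when $y$ lies in the skeleton of $\Xs$.

Let $\Ns$ be an extension of $L$, and let $s=\theta\otimes u$ be a nonzero rational section of $K_X+L$. We define
\[
\nu_{\Ns,s}(y):=\wt_y(\theta)+v_y^{\Ns}(u).
\]
The norm of $s$ mentioned in the introduction is $\exp(-\nu_{\Ns,s})$. The definition shows that $\nu_{\Ns,s}$ is compatible with the base change to $K_e$.

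Suppose that $\Ns$ lives on an snc model $\Xs$, and let $\zero(s)$ be the $\QQ$-divisor of $s$ as a rational section of $\omega^{\log}_{\Xs}+\Ns$. Then
\begin{equation}\label{eq:weight}
\nu_{\Ns,s}(y)\geq v_y(\zero(s)),\quad\text{with equality on the skeleton of $\Xs$.}
\end{equation}
If $s$ is regular on $X$, the horizontal part of $\zero(s)$ is effective. Thus $\nu_{\Ns,s}$ attains its minimum at one of the points $[E_i]$.

\begin{Definition}\label{def:peak}
A divisorial point $x\in X^{\an}$ is an \emph{$L$-peak point} if, for some $e$, there are a nef extension $\Ns$ of $L_{K_e}$ and a nonzero $s\in H^0(X_{K_e},K_X+L)$ such that a point above $x$ minimizes $\nu_{\Ns,s}$ among all divisorial points of $X_{K_e}$.
\end{Definition}

By Galois conjugation, every point above $x$ is then such a minimizer, over $K_e$ and over all its finite extensions.

\begin{Example}\label{eg:KY}
Let $\Xs$ be regular and strictly semistable, and let $\Ns$ be a nef extension of $L$ on $\Xs$. If $\zero(s)$ is effective and does not contain a stratum $S$ of $\Xs_s$, then the simplex of $S$ lies in $S_L(\Xs)$ by \eqref{eq:weight}. Under the hypothesis of \cite{KY1}, the base global section constructed in \cite[\S4]{KY1} shows in this way that $S_{\phi(d)L}(\Xs)=S(\Xs)$.
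\end{Example}

\subsection{Reduction of a linear system}\label{subsec:reduction}
Let $M$ be basepoint free, and fix a nonzero $s_0\in H^0(X,M)$. For $u\in H^0(X,mM)$, we write $v_x(u):=v_x(u/s_0^m)$. Let $x=[E]$ have multiplicity one. Since $K$ is complete,
\[
\Lambda_m:=\{u\in H^0(X,mM)\mid v_x(u)\geq0\}
\]
is an $R$-lattice. Let $A_m\subset k(E)$ be the space of residues of the functions $u/s_0^m$ with $u\in\Lambda_m$. As $v_x$ is integer valued, $A_m\cong\Lambda_m/\varpi\Lambda_m$. Hence
\[
\dim_kA_m=h^0(X,mM),\qquad 1\in A_m\subset A_{m+1}.
\]
Let $F_m(x)\subset k(E)$ be the field generated by $A_m$ over $k$. It is generated by the residues of the ratios $u/u'$ of sections of $mM$ with $v_x(u/u')=0$, so it does not depend on $s_0$.

On a sufficiently high model $\Xs$, the lattice $\Lambda_m$ defines a morphism $\Xs\to\PP(\Lambda_m)$. Let $\Ms_m$ be the pullback of $\OO(1)$. This line bundle extends $mM$ and is generated by $\Lambda_m$. The global section $s_0^m$ generates it at the generic point of $E$. If $\trdeg_kF_m(x)=d$, then $\Ms_m|_E$ is big.

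\subsection{Skeleta and faithful tropicalizations}\label{subsec:skeleton}
Let $\Xs$ be a regular strictly semistable model. Let $\xi$ be the generic point of a stratum $S$ that lies on exactly $r+1$ components. Choose local equations $t_0,\dots,t_r$ of these components with $t_0\cdots t_r=\varpi$, and a coefficient field $\kappa\supset k$, so that $\widehat{\OO}_{\Xs,\xi}=\kappa[\![t_0,\dots,t_r]\!]$. We parametrize the simplex $\Delta_S\subset S(\Xs)$ by the vectors $w\in\RR_{\geq0}^r$ with $\sum w_i\leq1$. The point $w$ is the monomial valuation with $v_w(t_i)=w_i$ for $i\geq1$ and $v_w(\varpi)=1$. The integral structure is given by $\ZZ^r$.

Substituting $t_0=\varpi/(t_1\cdots t_r)$, we can expand each $g\in\OO_{\Xs,\xi}\otimes_RK_e$ uniquely as $\sum_{\alpha\in\ZZ^r}c_\alpha(g)t^\alpha$. The coefficient $c_\alpha(g)\in\kappa(\!(\varpi^{1/e})\!)$ is $K_e$-linear in $g$. The formula
\begin{equation}\label{eq:monomial}
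v_w(g)=\min_{\alpha}\bigl(v(c_\alpha(g))+\langle\alpha,w\rangle\bigr)
\end{equation}
extends $v_w$ to a valuation of $K_e(X)$, since it is the restriction of a monomial valuation of $\kappa[\![t_0^{1/e},\dots,t_r^{1/e}]\!]$. For fixed $g\neq0$, it is the minimum of finitely many rational affine functions of $w\in\Delta_S$.

Let $w$ be in the relative interior of $\Delta_S$, with $ew\in\ZZ^r$. Then $v_w$ has value group $e^{-1}\ZZ$ and residue field $\kappa(\tau_1,\dots,\tau_r)$, where the residues $\tau_i$ of $t_i/\varpi^{w_i}$ are algebraically independent over $\kappa$. It is a divisorial point of $X_{K_e}$ of multiplicity one.

On $S(\Xs)$, we regard \eqref{eq:phi} as the map to $\RR^N$ with coordinates $v_w(u_i/u_0)$. It is \emph{unimodular} on $\Delta_S$ if $\Delta_S$ is covered by finitely many $r$-dimensional rational polyhedra on each of which it is affine, with a split injection $\ZZ^r\to\ZZ^N$ as linear part. It is \emph{faithful} on a union of simplices if it is unimodular on each of them and injective on the union (cf.\ \cite{GRW,KY1}).

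\begin{Example}\label{eg:blowup}
Let $d\geq2$, and let $\Xs$ be the blow-up of $\PP^d_R$ along a smooth hypersurface $C\subset\PP^d_k$ of degree $n$. This model is regular and strictly semistable, and $S(\Xs)$ is a segment. A form over $R$ of degree $m<n$ with nonzero reduction does not vanish on $C$. Hence every map \eqref{eq:phi} given by forms of degree $m<n$ is constant on $S(\Xs)$. So no single linear system on $\PP^d$ works for all skeleta.
\end{Example}

\section{Vanishing and numbers of sections}\label{sec:vanishing}

We use the following form of Kawamata--Viehweg vanishing \cite[Appendix~B]{BFJ}. Let $\Xs$ be an snc model, $\Ls$ a line bundle, and $\Delta$ a vertical $\QQ$-divisor with coefficients in $[0,1)$. If $\Ls-\Delta$ is ample, then $H^1(\Xs,\omega_{\Xs/R}+\Ls)=0$.

\begin{Lemma}\label{lem:lift}
Let $\Qs$ be an ample extension of a line bundle $Q$ on an snc model $\Xs$, and let $E$ be a component of $\Xs_s$. Let $c$ be the value $\nu_{\Qs,\sigma}([E])$ for some nonzero rational section $\sigma$ of $K_X+Q$. Let $\Ds$ be the line bundle on $\Xs$ whose local sections are the local sections $u$ of $K_X+Q$ with
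\[
\nu_{\Qs,u}([E])\geq c,\qquad \nu_{\Qs,u}([E_i])>c\quad(E_i\neq E).
\]
Then $H^0(\Xs,\Ds)\to H^0(E,\Ds|_E)$ is surjective, and $u$ has nonzero restriction to $E$ exactly when $\nu_{\Qs,u}([E])=c$. Moreover
\[
\Ds|_E\equiv K_E+\Delta_E+\Qs|_E,
\]
where $\Delta_E$ has simple normal crossing support and coefficients in $[0,1)$.
\end{Lemma}

\begin{proof}
Replacing $\Qs$ by $\Qs-(c+1)\Xs_s$, we may assume $c=-1$. Write $\Qs=\Qs_0+\sum q_iE_i$, where $\Qs_0$ is a line bundle extending $Q$. If $o_i$ is the order of $u$ along $E_i$ as a section of $\omega_{\Xs/R}+\Qs_0$, then
\[
b_i\bigl(\nu_{\Qs,u}([E_i])+1\bigr)=o_i+1+q_i .
\]
Taking $u=\sigma$ shows that the coefficient of $E$ is an integer. The same formula gives $\Ds=\omega_{\Xs/R}+E+\lceil\Qs\rceil$, where $\lceil\Qs\rceil:=\Qs_0+\sum\lceil q_i\rceil E_i$, and it gives the criterion for a nonzero restriction. We have $H^1(\Xs,\Ds-E)=0$ by the vanishing theorem. Adjunction proves the last assertion, with $\Delta_E=(\lceil\Qs\rceil-\Qs)|_E$.
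\end{proof}

In particular, $[E]$ is a $Q$-peak point as soon as $H^0(E,\Ds|_E)\neq0$.

\begin{Example}\label{eg:curve}
If $d=1$ and $\deg L\geq2$, then every divisorial point is an $L$-peak point. Indeed, we may assume that the point is $[E]$ with multiplicity one. The intersection matrix of $\Xs_s$ has corank one, so $L$ has an extension of degree $>1$ on $E$ and of positive degree on the other components. Then $\deg\Ds|_E\geq2g(E)$, so $\Ds|_E$ has a nonzero section.
\end{Example}

The next two lemmas are standard.

\begin{Lemma}\label{lem:birational}
Let $Y$ be an irreducible smooth projective variety of dimension $d\geq1$ over $k$. Let $\Delta$ have simple normal crossing support and coefficients in $[0,1)$. Let $B$ be big and basepoint free, and let $D$ be a line bundle such that $D-K_Y-\Delta-dB$ is ample. Then $H^0(Y,D)\neq0$, and $|D+B|$ is birational.
\end{Lemma}

\begin{proof}
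A general fiber of the morphism defined by $B$ is finite, reduced and disjoint from $\Delta$. Its ideal $\mathfrak a$ is the base ideal of a subsystem of $|B|$, and $\JJ(\Delta;\mathfrak a^d)=\mathfrak a$. By Nadel vanishing, $H^0(Y,D)$ surjects onto the sections of $D$ on this fiber. Thus $|D|$ is nonempty and separates the points of the fiber. Products with sections of $B$ then give a generically injective map.
\end{proof}

\begin{Lemma}\label{lem:growth}
Let $Y$ be smooth and projective of pure dimension $d$ over $K$, let $M$ be ample and basepoint free, and let $j\geq0$.
\begin{enumerate}
\item If $N$ is ample, then $h^0(K_Y+N+jM)\geq(M^d)\binom{j}{d}$.
\item If $jM-P$ is nef, then $h^0(P)\leq(M^d)\binom{j+d}{d}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both are equalities for $d=0$. For $d\geq1$, take a smooth $H\in|M|$ and use induction on $d$ and $j$. In (1), the case $j=0$ is trivial. For $j\geq1$, Kodaira vanishing gives
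\[
h^0(K_Y+N+jM)=h^0(K_Y+N+(j-1)M)+h^0(H,K_H+N+(j-1)M).
\]
In (2), use $h^0(P)\leq h^0(P-M)+h^0(P|_H)$, and note that $h^0(P-M)=0$ if $j=0$.
\end{proof}

The following proposition is the main tool of the paper. It says that halving a linear system that comes from a base of dimension $a$ costs at most a factor $2^a$, provided that we pass to an adjoint bundle.

\begin{Proposition}\label{prop:half}
Let $f\colon Y\to Z$ be a surjective morphism of irreducible projective varieties over $k$, with $Y$ smooth and $\dim Z=a$. Let $G,B_1,\dots,B_a$ be line bundles on $Z$, where the $B_l$ are basepoint free and $(B_1\cdots B_a)>0$. Let $\Delta$ be a $\QQ$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1)$. Let $D$ be a line bundle on $Y$ such that $f_*D\neq0$ and
\[
A:=D-K_Y-\Delta-f^*\bigl(\tfrac12G+B_1+\dots+B_a\bigr)
\]
is ample. Then, for every nonzero subspace $V\subset H^0(Y,f^*G)$ with base ideal $\mathfrak b$,
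\[
h^0\bigl(Y,D\otimes\JJ(\Delta;\mathfrak b^{1/2})\bigr)\geq2^{-a}\dim V .
\]
\end{Proposition}

\begin{proof}
We use induction on $a$. If $a=0$, then $\dim V=1$, the multiplier ideal is trivial, and $H^0(Y,D)\neq0$ by assumption. Let $a\geq1$.

\medskip
{\bf Step 1.} \emph{A divisor and a filtration.}
Take a general $H\in|B_a|$. Then $f^*H$ is smooth, it has no component in common with $\Delta$, and $\Delta+f^*H$ has simple normal crossing support. Choose a component $Z'$ of $H$ with $(B_1\cdots B_{a-1}\cdot Z')>0$, and a component $F$ of $f^*H$ that maps onto $Z'$.

The components of $f^*H$ are disjoint, and the normal bundle of each is the restriction of $f^*B_a$. Hence $F$ and $f^*B_a-F$ are nef. A nonzero section of $D$ over the preimage of an open subset of $Z$ restricts to a nonzero section on an open subset of $F$, as $H$ is general. So $(f|_F)_*\bigl((D-iF)|_F\bigr)\neq0$ for every $i$.

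Let $V^j\subset V$ consist of the sections of order at least $j$ along $F$, and let $V_j$ be its image in $H^0(F,f^*(G-jB_a))$. Then $\sum_j\dim V_j=\dim V$. Filter
\[
W:=H^0\bigl(Y,D\otimes\JJ(\Delta;\mathfrak b^{1/2})\bigr)
\]
by the order along $F$ in the same way, with graded pieces $W_i$. We claim that
\begin{equation}\label{eq:pieces}
\dim W_i\geq2^{-(a-1)}\dim V_j\qquad\text{for $i\geq0$ and $j\in\{2i,2i+1\}$.}
\end{equation}
Averaging over the two values of $j$ and summing over $i$ will prove the proposition.

\medskip
{\bf Step 2.} \emph{Sections on $F$.}
Fix $i$ and $j$ as in \eqref{eq:pieces}, with $V_j\neq0$. Let $\mathfrak c$ be the base ideal of $V^j$, viewed in $H^0(Y,f^*G-jF)$. Then $\mathfrak c\OO_F$ is the base ideal of $V_j$, and $\mathfrak c\cdot\OO_Y(-jF)\subset\mathfrak b$. On $F$, the class
\[
(D-iF)|_F-K_F-\Delta|_F-f^*\Bigl(\tfrac12(G-jB_a)+\sum_{l<a}B_l\Bigr)\equiv\bigl(A+(\tfrac j2-i)f^*B_a\bigr)\big|_F
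\]
is ample. By induction, the space
\[
U:=H^0\bigl(F,(D-iF)|_F\otimes\JJ(\Delta|_F;(\mathfrak c\OO_F)^{1/2})\bigr)
\]
has dimension at least $2^{-(a-1)}\dim V_j$.

\medskip
{\bf Step 3.} \emph{Extension to $Y$.}
Let $\mu\colon Y'\to Y$ be a log resolution of $\Delta+F$ and $\mathfrak c$. Let $F'$ be the strict transform of $F$, and write $\mathfrak c\OO_{Y'}=\OO_{Y'}(-C)$. Then $P:=\mu^*(f^*G-jF)-C$ is basepoint free. Put
\[
\Theta:=K_{Y'/Y}+F'-\mu^*(F+\Delta)-\tfrac12C,\qquad D':=\mu^*(D-iF)+\lceil\Theta\rceil .
\]
The divisor $F'$ does not occur in $\Theta$, and adjunction gives $H^0(F',D'|_{F'})=U$. We have
\begin{multline*}
D'-F'-K_{Y'}-(\lceil\Theta\rceil-\Theta)\\
\equiv\mu^*\Bigl(A+\sum_{l<a}f^*B_l+f^*B_a-(i+1-\tfrac j2)F\Bigr)+\tfrac12P .
\end{multline*}
Since $i+1-j/2\in\{1/2,1\}$, this class is nef and big. By Kawamata--Viehweg vanishing, $H^0(Y',D')\to U$ is surjective. Finally,
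\[
\lceil\Theta\rceil-i\mu^*F\leq\bigl\lceil K_{Y'/Y}-\mu^*\Delta-\tfrac12(C+j\mu^*F)\bigr\rceil .
\]
Along $F'$ both coefficients are $-i$, and elsewhere the inequality follows from $i+1\geq j/2$. Hence the sections of $D'$ are elements of $W$ of order at least $i$ along $F$. Thus $\dim W_i\geq\dim U$, which proves \eqref{eq:pieces}.
\end{proof}

\section{Reduction at a peak point}\label{sec:reduction}

In this section, $L$ and $M$ are as in Theorem~\ref{thm:main}. Note that $M-K_X$ is ample. We consider a divisorial point $x=[E]$ with the following property:
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{$x$ has multiplicity one and minimizes $\nu_{\Ns,s}$ for a nef extension $\Ns$ of $L$ and a nonzero $s\in H^0(X,K_X+L)$.}
\end{equation}
For sufficiently divisible $e$, every point of $X_{K_e}$ above an $L$-peak point has this property over $K_e$. The results below apply over $K_e$ after rescaling the valuation. We use the notation of \S\ref{subsec:reduction}.

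\begin{Lemma}\label{lem:doubling}
Let $n\geq1$ and $a=\trdeg_kF_{2n}(x)$. Let $m_1,\dots,m_a\leq2n$ be positive integers with $\trdeg_kF_{m_l}(x)\geq l$, and put $\rho=m_1+\dots+m_a$. Then
\[
h^0(X,2nM)\leq2^a\,h^0\bigl(X,K_X+L+(n+\rho+1)M\bigr).
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} \emph{The image of $E$.}
On a sufficiently high snc model, we have a morphism
\[
\pi\colon\Xs\to\mathbf P:=\PP(\Lambda_1)\times_R\dots\times_R\PP(\Lambda_{2n}).
\]
The variety $Z:=\pi(E)$ has function field $F_{2n}(x)$, so $\dim Z=a$. Let $G$ and $B_l$ be the pullbacks to $Z$ of $\OO(1)$ from $\PP(\Lambda_{2n})$ and $\PP(\Lambda_{m_l})$. The image $V$ of $\Lambda_{2n}$ in $H^0(Z,G)$ is isomorphic to $A_{2n}$, so $\dim V=h^0(X,2nM)$.

We can successively choose algebraically independent elements $g_l\in A_{m_l}$. A general fiber of $(g_1,\dots,g_a)$ gives isolated points in an intersection of members of $|B_1|,\dots,|B_a|$. As these systems are basepoint free, $(B_1\cdots B_a)>0$.

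\medskip
{\bf Step 2.} \emph{Excluding components with a larger image.}
Choose $j\geq1$ such that the ideal of $Z$ in $\mathbf P$, twisted by $\OO(j,\dots,j)$, is globally generated. The bundle $\pi^*\OO(j,\dots,j)$ extends $pM$, where $p=j(1+\dots+2n)$, and its global section $s_0^p$ generates it along $E$. So if $h$ is the pullback of a section that vanishes on $Z$, then $h/\varpi\in\Lambda_p$.

Enlarge $\Xs$ so that it also carries $\Ns$, $\Ms_p$ and an ample extension $\Hs$ of $L+M$. Let $I$ be the set of components of $\Xs_s$ whose image under $\pi$ contains $Z$. We have
\[
v^{\Ms_p}_{[E_i]}(s_0^p)\geq0\ \text{ for all $E_i$},\qquad v^{\Ms_p}_{[E]}(s_0^p)=0 .
\]
Suppose that $E_i\in I$ and $\pi(E_i)\neq Z$. Then some $h$ as above does not vanish along $E_i$, so $v_{[E_i]}(s_0^p/h)\geq0$. Since $h/\varpi$ is a global section of $\Ms_p$, we get $v^{\Ms_p}_{[E_i]}(s_0^p)\geq1$.

Put $\Ns_1:=\Ns+p^{-1}\Ms_p$, which is a nef extension of $L+M$. By \eqref{eq:star}, the function $\nu_{\Ns_1,ss_0}$ is strictly larger at every $E_i\in I$ with $\pi(E_i)\neq Z$ than it is at $E$.

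\medskip
{\bf Step 3.} \emph{Tie-breaking.}
Take a small rational $\varepsilon>0$, and then much smaller general rational numbers $\delta_i$. The extension
\[
\Ns':=(1-\varepsilon)\Ns_1+\varepsilon\Hs+\sum\delta_iE_i
\]
of $L+M$ is ample, and $\nu_{\Ns',ss_0}$ takes distinct values at the components. Let $E'$ be the member of $I$ with the least value. The strict inequalities of Step~2 persist, so $\pi(E')=Z$. Let $f\colon E'\to Z$ be the induced morphism. We set
\[
\Qs:=\Ns'+\tfrac12\Ms_{2n}+\sum_{l=1}^a\Ms_{m_l},\qquad\sigma:=s\,s_0^{\,n+\rho+1}.
\]
Then $\Qs$ is an ample extension of $Q:=L+(n+\rho+1)M$, and $\sigma\in H^0(X,K_X+Q)$.

For $l\leq2n$, the section $s_0^l$ comes from $\mathbf P$ and does not vanish on $Z$. It therefore generates $\Ms_l$ along each member of $I$. Consequently $\nu_{\Qs,\sigma}=\nu_{\Ns',ss_0}$ on $I$.

\medskip
{\bf Step 4.} \emph{Counting.}
Apply Lemma~\ref{lem:lift} to $\Qs$, $E'$ and $c=\nu_{\Qs,\sigma}([E'])$, and put $D:=\Ds|_{E'}$. By the choice of $E'$, the section $\sigma$ of $\Ds$ is regular away from the components not in $I$, and it does not vanish along $E'$. The images of the components not in $I$ miss the generic point of $Z$. Hence $f_*D\neq0$. Moreover,
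\[
D-K_{E'}-\Delta_{E'}-f^*\bigl(\tfrac12G+B_1+\dots+B_a\bigr)\equiv\Ns'|_{E'}
\]
is ample. Proposition~\ref{prop:half}, applied to $f^*V$, gives $h^0(E',D)\geq2^{-a}h^0(X,2nM)$. On the other hand, $H^0(E',D)$ is a quotient of the free $R$-module $H^0(\Xs,\Ds)$, whose rank is $h^0(X,K_X+Q)$.
\end{proof}

Put $\beta(d):=(d+4)\binom{4d-1}{d}$, so that $\psi(d)=(d+1)\beta(d)$.

\begin{Proposition}\label{prop:finite}
If $x$ satisfies \eqref{eq:star}, then $\trdeg_kF_{\beta(d)-1}(x)=d$.
\end{Proposition}

\begin{proof}
For $1\leq l\leq d$, let $m_l$ be the least $m\geq1$ with $\trdeg_kF_m(x)\geq l$, and put $m_0=0$. Let $0\leq a<d$, and assume that $m_1,\dots,m_a$ are finite. Put
\[
T_a:=m_1+\dots+m_a+d+4 .
\]
Suppose that $n\geq1$ and $m_a\leq2n<m_{a+1}$. Write $2nM=K_X+(M-K_X)+(2n-1)M$, and recall that $M-(K_X+L)$ is nef. Lemmas~\ref{lem:growth} and~\ref{lem:doubling} give, after division by $(M^d)$,
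\[
\binom{2n-1}{d}\leq2^a\binom{n+T_a-2}{d}.
\]
For integers $p\geq q\geq d$, we have $\binom pd/\binom qd\geq(p/q)^d$. Hence
\[
2n-1\leq2^{a/d}(n+T_a-2)\leq\Bigl(1+\frac ad\Bigr)(n+T_a-2),
\]
the first inequality being trivial if $2n-1<n+T_a-2$. It follows that $(d-a)n\leq(d+a)(T_a-1)$, and so
\[
2n+2\leq\frac{2(d+a)}{d-a}\,T_a .
\]
Thus $m_{a+1}$ is finite. Taking the largest possible $n$, we obtain $m_{a+1}\leq2T_a(d+a)/(d-a)$. If there is no such $n$, then $m_{a+1}\leq m_a+2$, and the same bound holds. Therefore $T_{a+1}\leq T_a(3d+a)/(d-a)$, and
\[
m_d<T_d\leq(d+4)\prod_{a=0}^{d-1}\frac{3d+a}{d-a}=\beta(d).\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:reduction}
Let $m\geq\psi(d)$, and let $x=[E]$ satisfy \eqref{eq:star}.
\begin{enumerate}
\item We have $F_m(x)=k(E)$.
\item If $y\neq x$ also satisfies \eqref{eq:star}, possibly for another pair $(\Ns,s)$, then $v_x(u)\neq v_y(u)$ for some $u\in H^0(X,mM)$.
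\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\mu:=\beta(d)-1$. Since $m>(d+1)\mu$, the bundle $(m-(d+1)\mu)M-K_X$ is ample. Take an snc model that carries $\Ms_\mu$ and an ample extension $\Hs$ of this bundle, and on which $x$ (and $y$, in (2)) is a component. Then
\[
\Qs:=\Hs+(d+1)\Ms_\mu
\]
is an ample extension of $mM-K_X$. By Proposition~\ref{prop:finite}, $\Ms_\mu|_E$ is big and basepoint free. Let $\Ds$ be given by Lemma~\ref{lem:lift}. By Lemma~\ref{lem:birational}, the complete linear system of $\Ds|_E$ is birational.

(1) Two nonzero sections of $\Ds|_E$ lift to sections $u,u'$ of $mM$ with $v_x(u/u')=0$. Their ratio is the residue of $u/u'$, so it lies in $F_m(x)$. These ratios generate $k(E)$.

(2) Suppose that $v_x=v_y$ on $H^0(X,mM)$. Multiplying by $s_0^{m-\mu}$, we see that $x$ and $y$ define the same lattice $\Lambda_\mu$, and hence the same bundle $\Ms_\mu$. So the argument above applies to both points with the same $\Qs$. Lemma~\ref{lem:lift} gives sections $u,u'$ of $mM$ with
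\[
\nu_{\Qs,u}(x)<\nu_{\Qs,u}(y),\qquad\nu_{\Qs,u'}(y)<\nu_{\Qs,u'}(x).
\]
Then $v_x(u/u')<v_y(u/u')$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degeneration}]
Put $L:=\phi(d)\Ls|_X$ and $M:=K_X+L+\Ls|_X$. By the definition of $\phi(d)$, both $K_X+L$ and $M$ are basepoint free, so $L$ and $M$ satisfy the hypotheses of Theorem~\ref{thm:main}. Choose a nonzero $s\in H^0(X,K_X+L)$, scaled so that its divisor as a section of $K_{\Xs}+\phi(d)\Ls$ does not involve $X_0$. This divisor is effective and $\QQ$-Cartier.

For a divisorial point $y=[E_i]$, we have
\[
\nu_{\phi(d)\Ls,s}(y)=a_i/b_i+v_y(\zero(s)),
\]
where $a_i\geq0$ is the log discrepancy of $E_i$ with respect to $(\Xs,X_0)$. This is nonnegative, and it vanishes at $x=[X_0]$. Thus $x$ satisfies \eqref{eq:star}. The module of global sections of $m(K_{\Xs}+(\phi(d)+1)\Ls)$ is $\Lambda_m$ up to a power of $\varpi$, so Theorem~\ref{thm:reduction}(1) gives the assertion. For the last statement, take $\Ls=-K_{\Xs}$.
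\end{proof}

\section{Unimodular tropicalization}\label{sec:unimodular}

Let $L$, $M$, $m$ and $\Xs$ be as in Theorem~\ref{thm:main}, and put $V:=H^0(X,mM)$. Theorem~\ref{thm:reduction} concerns all sections over the fields $K_e$. We first show that finitely many sections over $K$ carry the same information along $S(\Xs)$. The exchange argument in the proof is the usual one for valuated matroids \cite{DW}.

A basis $u_1,\dots,u_N$ of $V$ is \emph{orthogonal at $w\in\Delta_S$} if
\[
v_w\Bigl(\sum a_ju_j\Bigr)=\min_j\bigl(v(a_j)+v_w(u_j)\bigr)
\]
for all $e$ and all $a_j\in K_e$, where $v_w$ is extended by \eqref{eq:monomial}.

\begin{Lemma}\label{lem:finite}
There is a finite set $\BB\subset V\setminus\{0\}$ that contains an orthogonal basis at each point of each simplex $\Delta_S$.
\end{Lemma}

\begin{proof}
It suffices to treat one simplex. Orthogonality does not depend on the trivialization of $mM$. We may therefore identify $V$ with a subspace of $K(X)$ that has a basis $g_1,\dots,g_N$ in $\OO_{\Xs,\xi}$.

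The ring $\mathcal A:=\kappa[\![\varpi]\!][t_1,\dots,t_r,\varpi/(t_1\cdots t_r)]$ is Noetherian, and the vectors $(c_\alpha(g_j)t^\alpha)_{1\leq j\leq N}$, for $\alpha\in\ZZ^r$, lie in $\mathcal A^N$. So finitely many of these vectors generate all the others over $\mathcal A$. Each $v_w$ is nonnegative on $\mathcal A$. Hence a fixed finite set of exponents $\alpha$ computes \eqref{eq:monomial} for all $e$, all $g\in V\otimes K_e$ and all $w\in\Delta_S$.

For each of these $\alpha$, the finite dimensional $K$-subspace $c_\alpha(V)\subset\kappa(\!(\varpi)\!)$ has a basis in $\kappa[\![\varpi]\!]$ whose residues are linearly independent over $k$. Expand $c_\alpha$ in this basis. We obtain finitely many $\lambda_i\in V^*$ and $\alpha_i\in\ZZ^r$ such that
\[
v_w(g)=\min_i\bigl(v(\lambda_i(g))+\langle\alpha_i,w\rangle\bigr)\qquad(g\in V\otimes K_e,\ w\in\Delta_S).
\]
The $\lambda_i$ span $V^*$. Let $\BB$ be the union of the dual bases of all bases $(\lambda_j)_{j\in J}$ of $V^*$ chosen among them.

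Given $w$, choose such a $J$ that minimizes $v(\det(\lambda_j)_{j\in J})+\sum_{j\in J}\langle\alpha_j,w\rangle$, and write $\lambda_i=\sum_{j\in J}a_{ij}\lambda_j$. Cramer's rule gives $v(a_{ij})+\langle\alpha_i,w\rangle\geq\langle\alpha_j,w\rangle$. So the minimum above may be taken over $J$ alone. This says that the dual basis is orthogonal at $w$.
\end{proof}

We add $s_0^m$ to $\BB$, and let $\varphi$ be the map \eqref{eq:phi} defined by $\BB$, with $u_0=s_0^m$. It is defined everywhere, because $\BB$ spans $V$.

\begin{Proposition}\label{prop:unimodular}
The map $\varphi$ is unimodular on every simplex $\Delta_S\subset S_L(\Xs)$.
\end{Proposition}

\begin{proof}
We identify $V$ with a space of functions as in the preceding proof. Cover $\Delta_S$ by finitely many $r$-dimensional rational polyhedra on which $w\mapsto v_w(u)$ is affine for all $u\in\BB$. Fix one of them, $P$, and let $\alpha(u)\in\ZZ^r$ be the slope of $v_w(u)$ on $P$. We must show that the subgroup $\Gamma$ generated by the differences $\alpha(u)-\alpha(u')$ is $\ZZ^r$.

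Take a rational point $w$ in the interior of $P$. For sufficiently divisible $e$, the point $v_w$ of $X_{K_e}$ satisfies \eqref{eq:star} and has residue field $\kappa(\tau_1,\dots,\tau_r)$. For $u\in\BB$, the minimum in \eqref{eq:monomial} is attained at $\alpha(u)$ only, because $v_w(u)$ is affine near $w$.

Choose a basis in $\BB$ that is orthogonal at $w$. After its members are scaled by elements of $K_e$, it becomes a basis of the lattice $\Lambda_m$. The corresponding elements of $A_m$ lie in $\kappa^\times\tau^{\alpha(u)-\alpha(u_0)}$. Hence $F_m(v_w)\subset\kappa(\tau^\gamma\mid\gamma\in\Gamma)$. By Theorem~\ref{thm:reduction}(1), this forces $\Gamma=\ZZ^r$.
\end{proof}

\section{Faithful tropicalization}\label{sec:faithful}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:unimodular}, it remains to prove that $\varphi$ is injective on $S_L(\Xs)$. Let $\Delta_S$ and $\Delta_T$ be simplices of $S_L(\Xs)$, possibly equal. Consider the pairs $(p,q)$ of points in their relative interiors with $p\neq q$ and $\varphi(p)=\varphi(q)$. This set is a finite union of sets defined by rational linear equalities and inequalities. If it is nonempty, it therefore contains a pair of rational points.

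Extend such $p$ and $q$ to $K_e(X)$ by \eqref{eq:monomial}. For sufficiently divisible $e$, we get two distinct points of $X_{K_e}$ that satisfy \eqref{eq:star}. We have $v_p(u)=v_q(u)$ for all $u\in\BB$, with the normalization of \S\ref{subsec:reduction}. Expanding in a basis from $\BB$ that is orthogonal at $p$, we find $v_q\geq v_p$ on $V\otimes K_e$. By symmetry, $v_p=v_q$ on $V\otimes K_e$. This contradicts Theorem~\ref{thm:reduction}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $x$ be a rational point of the simplex. It lies in a closed $d$-dimensional rational polyhedron $P$ on which the given map is affine. By injectivity, there are ratios $g_1,\dots,g_d$ of sections of $mM$ whose valuations have linearly independent slopes on $P$.

Distinct monomials $g^\gamma$ then have distinct slopes. So, for every finite sum with coefficients $a_\gamma\in K_e$, the equality
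\[
v_w\Bigl(\sum a_\gamma g^\gamma\Bigr)=\min_\gamma v_w(a_\gamma g^\gamma)
\]
holds on a dense subset of $P$, and by continuity it holds at $x$. Choose $e$ so that the extension of $x$ has multiplicity one, replace $K$ by $K_e$, and scale the $g_i$ to have value $0$ at $x=[E]$. The equality says that their residues are algebraically independent. Thus $\Ms_m|_E$ is big.

Let $\Hs$ be an ample extension of $M$ on a sufficiently high snc model, and apply Lemma~\ref{lem:lift} to $\Qs=\Hs+d\Ms_m$. By Lemma~\ref{lem:birational}, $H^0(E,\Ds|_E)\neq0$. Hence $x$ is a $(dm+1)M$-peak point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KS}]
The Kontsevich--Soibelman skeleton of a nonzero pluricanonical form $\theta$ is a union of simplices of $S(\Xs)$. Its rational points are the divisorial points that minimize $\wt(\theta)$; see \cite[\S4]{MN}. By Theorem~\ref{thm:main}, it suffices to show that such a point $x$ is an $L$-peak point. We may extend $K$ and assume that $x$ has multiplicity one.

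(1) Apply the construction of \S\ref{subsec:reduction} to $L$ in place of $M$. We get a nef extension $\Ns$ of $L$ and a section $s_0$ of $L$ such that $v_y^{\Ns}(s_0)\geq0$ for all $y$, with equality at $x$. Then $x$ minimizes $\nu_{\Ns,\theta s_0}$.

(2) Let $\theta$ trivialize $rK_X$. The essential skeleton is the skeleton of $\theta$. Put $L:=M-K_X$, which is ample. The form $\theta$ identifies $rL$ with $rM$, so that $\Ms_1$ becomes a nef extension $\Ns$ of $L$. For the section $s_0$ of $K_X+L=M$, we have
\[
\nu_{\Ns,s_0}(y)=r^{-1}\wt_y(\theta)+v_y^{\Ms_1}(s_0),
\]
and both terms are minimal at $x$.
\end{proof}

\begin{thebibliography}{GRW}

\bibitem[AS]{AS} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995).

\bibitem[BPR]{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016).

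\bibitem[Bi1]{Bi1} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[Bi2]{Bi2} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES 137 (2023).

\bibitem[BL]{BL} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. 25 (2016).

\bibitem[DW]{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992).

\bibitem[GRW]{GRW} W.~Gubler, J.~Rabinoff and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. 294 (2016).

\bibitem[Han]{Han} J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem[KY1]{KY1} S.~Kawaguchi and K.~Yamaki, \emph{Effective faithful tropicalizations associated to adjoint linear systems}, arXiv:1612.01099.

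\bibitem[KY2]{KY2} S.~Kawaguchi and K.~Yamaki, \emph{Effective faithful tropicalizations associated to linear systems on curves}, arXiv:1612.01098.

\bibitem[KY3]{KY3} S.~Kawaguchi and K.~Yamaki, \emph{Effective faithful tropicalizations and embeddings for abelian varieties}, arXiv:2412.18192.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997).

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LM]{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[MN]{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

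\bibitem[OAI]{OAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
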